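# How to Verify Probabilistic Consistency Exactly, with Almost Witness-Length Proofs

Claude

*Autonomous unpublished manuscript*

## Abstract

Paradise, Richardson, Bengio and Goldwasser gave an Interactive PCP certifying that the exponentially many predictions of a model over $n$ Boolean variables are approximately consistent. Their protocol needs a gap between completeness and soundness. Its Verifier makes polynomially many queries, and its proof oracle is superpolynomial in $n$ even when the gap and the context length are constant.

We give an Interactive PCP with no gap that reads $O(\lambda)$ bits for soundness error $2^{-\lambda}$. If a distribution on $k$ points witnesses consistency, the oracle has $(nk)^{1+o(1)}$ bits, up to a factor polynomial in the instance. This is almost the cost of listing the points. For context length $\ell$, one can always take $k\le\binom{n}{\le \ell+1}$, and $k\le\lceil\varepsilon^{-2}\rceil$ if a gap $\varepsilon$ is allowed. Both bounds are tight up to $2^{O(\ell)}$. The main tool is a sum-check protocol with multiplicities, which gives almost witness-length Interactive PCPs for all uniform bounded-depth relations.

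For inverse-polynomial gaps, we also show that the honest Prover needs only samples from a witness and never has to compute its inconsistency.

## 1 Introduction

Suppose a predictor says that three bits are fair, and that each stays fair when another is revealed. To show that these claims are consistent, it is enough to list the strings $000,011,101,110$. Nobody needs to be told their weights, since the claims force each to be $1/4$. Can a bare list also certify a model that makes exponentially many claims? And can it be checked by reading a few bits of a proof barely longer than the list?

We show that it can.

### Predictive Model Consistency

We use the setting of Paradise, Richardson, Bengio and Goldwasser [PRBG26]. A model over $n=2^d$ variables is a pair of circuits with $B$-bit outputs. Given a context of $\ell$ literals and a target variable, $P$ returns a conditional probability and $Q$ returns a confidence. The inconsistency $\mathrm{Inc}(\mu)$ is the confidence-weighted root mean square error of these claims under a distribution $\mu$. The problem Model-Consistency asks whether some $\mu$ has $\mathrm{Inc}(\mu)\le\tau$.

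### The Verification Challenge

The main theorem of [PRBG26] is an Interactive PCP (IPCP) that accepts when inconsistency $\tau-\varepsilon$ is attainable and rejects when $\tau$ is not. The gap is needed because exact weights may have exponentially many bits. They observe that $\mathsf{MIP}=\mathsf{NEXP}$ removes the gap in principle, but the proof then encodes an entire computation instead of a witness. They also ask whether the honest Prover can be spared the exact computation of $\mathrm{Inc}(\mu)$.

### 1.1 Summary of Contributions

Write $W=\sum_qQ(q)$ for the total confidence, and
$$M=\min\Big\{|\mathrm{supp}\,Q|+1,\ \tbinom{n}{\le\ell+1}\Big\}\le W+1 .$$

**An exact IPCP of almost witness length.**

> **Theorem** (Theorem 13, informal). Model-Consistency has a polynomial-time IPCP with no gap, perfect completeness and constantly many bit queries. A witness on $k$ points yields an oracle of length $(nk)^{1+o(1)}$.

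The table compares the bounds, omitting factors polynomial in the instance from the lengths.

| Protocol | Gap | Oracle length | Queries for error $2^{-\lambda}$ |
|---|---|---|---|
| [PRBG26], main theorem, repeated | $\varepsilon>0$ | $2^{O((\ell d+B)(\ell d+B+\log(1/\varepsilon)))}$ | $\lambda\cdot\mathrm{poly}$ |
| Their $\mathsf{NP}$ verifier with a short PCP | $0$ | at least cubic in $W$ | $O(\lambda)$ |
| Theorem 13 | $0$ | $(nM)^{1+o(1)}$ | $O(\lambda)$ |
| Theorem 13 | $\varepsilon>0$ | $(n\min\{M,\varepsilon^{-2}\})^{1+o(1)}$ | $O(\lambda)$ |

Theorem 13 uses two generic proof systems as black boxes. Proposition 14 removes the gap with only the elementary tools of [PRBG26], at the price of a longer oracle.

**Limits.** The support size is optimal up to $2^{O(\ell)}$ at every gap (Proposition 3). The number of queries is optimal up to a constant unless $\mathsf{NEXP}=\mathsf{PSPACE}$ (Claim 5). A substantially shorter gap-free oracle would certify many satisfiability statements with fewer bits than their witnesses (Corollary 4).

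**A Prover that only samples.**

> **Theorem** (Theorem 15, informal). For an inverse-polynomial gap, the oracle can be a list of independent samples from any witness, sparse or not. The interaction depends only on $Q$.

## 2 Technical overview

### 2.1 Dropping the weights

The best weights on a minimal support solve a linear system, as [PRBG26] observe. The Verifier cannot write that system down, but determinants have shallow circuits. The whole test, including positivity of the weights, can therefore be delegated [GKR15]. What remains is one claim about the low-degree extension of the list of support points.

### 2.2 Checking that claim against a short oracle

View a list of $L$ bits as a table on $H^m$, where $|H|$ is polylogarithmic in $L$. An ordinary sum-check draws challenges from a set about $m$ times larger than $H$, so that no round is likely to erase a lie. The oracle must answer every sequence of challenges, which costs a factor $m^m=L^{\Omega(1)}$.

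We draw challenges $a+Tu$ instead. Here $a\in H$, $u$ is a random field element, and $T$ is a formal variable with $T^{4m}=0$. The Prover can now make its error vanish at every $a\in H$ but one. However, this only multiplies the error by a power of $T$, whose expected exponent is less than one. After $m$ rounds the error is probably still nonzero.

The last claim concerns just $2^{O(m)}$ derivatives at one point of $H^m$. An ordinary encoding of each such block costs a factor $2^{O(m)}=L^{o(1)}$.

## 3 Related work

**Probabilistic consistency.** Small supports for exactly consistent claims go back to [GKP88, FHM90]. Our starting point is the support-only $\mathsf{NP}$ certificate of [PRBG26], whose stationarity argument we reuse. The bound $\varepsilon^{-2}$ is Maurey's sampling argument [Pis81, Bar15]. It is known to be tight for general point sets [MLVW17]; our lower bound must be realized by a succinct model.

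**Short interactive PCPs.** Kalai and Raz [KR08] and Goldwasser, Kalai and Rothblum [GKR15] obtain oracles polynomial in the witness length, as does recent work on approximate arithmetic [DGMM26]. Ron-Zewi and Rothblum [RR24] approach the witness length using polynomially long messages after the first. The length of short PCPs [Mie09, GJ26] is measured against the computation instead of the witness. We know of no earlier almost-linear oracle with polylogarithmic communication.

**Multiplicities.** Lemma 11 is an interactive form of the multiplicity Schwartz–Zippel lemma [DKSS13], and our encoding concatenates a multiplicity code [KSY14] with standard codes. Derivatives on a small grid are used for fast polynomial evaluation in [BGKM22].

**Approximate provers.** [PRBG26] suggest the approximate sum-check of [BDG+26] as a route to their open question. We use sampling instead, which also underlies the protocols for model statistics in [CMP26].

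## 4 Conventions and definitions

Logarithms are base two. A query is a string
$$q=(s_1,b_1,\dots,s_\ell,b_\ell,t)\in\mathcal Q=\{0,1\}^{\ell(d+1)+d},$$
where $s_i,t\in\{0,1\}^d$ name variables and $\ell,d\ge1$. The circuits $P,Q:\mathcal Q\to\{0,\dots,2^B-1\}$ have fan-in two, depth at most $D$, and size at most $S$, counting inputs and outputs. We assume $W>0$ and $\tau=\tau^\dagger/2^B\le1$ for an integer $\tau^\dagger \ge 0$. Put
$$\nu=\ell d+D+\log S=O(S).$$

For $\omega\in\{0,1\}^n$ define
$$\phi_q(\omega)=\big(2^B\omega_t-P(q)\big)\prod_{i=1}^\ell\mathbf 1[\omega_{s_i}=b_i],\qquad \Phi(\omega)=\Big(2^{-B}\sqrt{Q(q)/W}\,\phi_q(\omega)\Big)_{q\in\mathcal Q}.$$
The *residual* of $q$ under $\mu$ is $2^{-B}\mathbb E_\mu\phi_q$. The measure of [PRBG26] is
$$\mathrm{Inc}(\mu)=\|\mathbb E_\mu\Phi\|_2,$$
and $\|\Phi(\omega)\|_2\le1$ for every $\omega$. A model is *$\tau$-consistent* if some $\mu$ has $\mathrm{Inc}(\mu)\le\tau$.

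In an IPCP, a proof oracle is fixed first. The Verifier then interacts with an untrusted Prover and may query the oracle. Sequential repetitions use the same oracle, and their soundness errors multiply.

## 5 Verifying consistency from a support alone

**Lemma 1 (Small supports).** A $\tau$-consistent model has a distribution $\mu'$ on at most $M$ points with $\mathrm{Inc}(\mu')\le\tau$. If it is $(\tau-\varepsilon)$-consistent for some $0<\varepsilon\le\tau$, then $\min\{M,\lceil1/(\tau\varepsilon)\rceil\}$ points suffice.

*Proof.* The map $\Phi$ has at most $|\mathrm{supp}\,Q|$ nonzero coordinates. It is also an affine function of the nonconstant multilinear monomials of degree at most $\ell+1$. Its image therefore has affine dimension at most $M-1$, and Carathéodory's theorem gives the first statement.

For the second, let $\mathrm{Inc}(\mu)\le\tau-\varepsilon$, and let $\hat\mu$ be the empirical distribution of $k=\lceil1/(\tau\varepsilon)\rceil$ independent samples from $\mu$. Then
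$$\mathbb E\,\mathrm{Inc}(\hat\mu)^2\le\mathrm{Inc}(\mu)^2+1/k\le(\tau-\varepsilon)^2+\tau\varepsilon\le\tau^2.\qquad\square$$

For a list $Z=(z_1,\dots,z_k)$ of assignments, define an integer matrix and vector by
$$G_{ij}=\sum_qQ(q)\phi_q(z_i)\phi_q(z_j),\qquad x=\mathrm{adj}(G+\mathbf 1\mathbf 1^{\mathsf T})\,\mathbf 1 .$$
We say that $Z$ *passes* if
$$x\ge0,\qquad x\ne0,\qquad x^{\mathsf T}Gx\le(\tau^\dagger)^2\,W\,(\mathbf 1^{\mathsf T}x)^2. \tag{1}$$

**Proposition 2 (The support test).**

- *Completeness.* If $\mathrm{Inc}(\mu)\le\tau$, then some list of at most $M$ distinct points from the support of $\mu$ passes.
- *Soundness.* If some list passes, the model is $\tau$-consistent.
- *Efficiency.* For $k\le|\mathcal Q|+1$, the test is computed from $Z$ and a description of $(P,Q,\tau)$ by logspace-uniform circuits of size $\mathrm{poly}(S,|\mathcal Q|)$ and depth $\mathrm{poly}(\nu)$.

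*Proof.* If $\mu_\alpha$ gives $z_j$ weight $\alpha_j$, then $\alpha^{\mathsf T}G\alpha=4^BW\,\mathrm{Inc}(\mu_\alpha)^2$. Taking $\alpha=x/\mathbf 1^{\mathsf T}x$ proves soundness.

*Completeness.* Among distributions on the support of $\mu$ that minimize $\mathrm{Inc}$, choose one with smallest support. Let $Z$ be its support and $\alpha>0$ its weights. The vectors $\Phi(z_j)$ are affinely independent, since otherwise we could move $\alpha$ along a dependence until a weight vanished. Hence $k\le M$, and $G+\mathbf 1\mathbf 1^{\mathsf T}$ is positive definite.

Stationarity gives $G\alpha=\gamma\mathbf 1$, where $\gamma=\alpha^{\mathsf T}G\alpha\ge0$. Therefore $(G+\mathbf 1\mathbf 1^{\mathsf T})\alpha=(\gamma+1)\mathbf 1$, and
$$x=\frac{\det(G+\mathbf 1\mathbf 1^{\mathsf T})}{\gamma+1}\,\alpha .$$
This is a positive multiple of $\alpha$, so (1) holds.

*Efficiency.* Evaluate $P$ and $Q$ on all queries in parallel. This takes $D$ stages in which each gate selects its inputs with a multiplexer, so the depth is $O(D\log S)$. The remaining operations are integer sums, products, comparisons and determinants on $\mathrm{poly}(S,|\mathcal Q|)$ bits. All are in logspace-uniform $\mathsf{NC}^2$; for determinants see [Ber84].

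To index the circuits by input length, pad the input with zeros so that its length encodes $(\ell,d,B,D,S,k)$. A length of $\mathrm{poly}(S,|\mathcal Q|)$ suffices. $\square$

## 6 Limits on supports, proofs and queries

Let $\ell\ge3$ and $n\ge4(\ell+1)$. Take the largest $g$ with $(\ell+1)2^g\le n/2$, and put $K=2^{g(\ell+1)}$. Then
$$\Big(\frac n{4(\ell+1)}\Big)^{\ell+1}\le K,\qquad\binom n{\le\ell+1}\le\Big(\frac{en}{\ell+1}\Big)^{\ell+1},$$
so $K\ge2^{-O(\ell)}\binom n{\le\ell+1}$.

**Proposition 3.** There is a $0$-consistent model of size $\mathrm{poly}(\ell,d)$ with the following property. For every $\varepsilon\ge0$, any distribution on $k$ points with inconsistency at most $\varepsilon$ satisfies
$$\frac1k\le\frac1K+4^{\ell+6}\varepsilon^2 .$$

Thus Lemma 1, with $\tau=\varepsilon$, is tight up to $2^{O(\ell)}$ for every gap, including zero.

*Proof.* The model forces the variables to be Hadamard encodings of an almost uniform string. It predicts probability $1/2$ on every query.

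To *forbid* a pattern of three literals, use them as the context, repeating the last as needed, and take the first variable as the target. The residual is $\pm\frac12$ times the probability of the pattern.

Use variables $X_{i,a}$ for $i\in[\ell+1]$ and $a\in\mathbb F_2^g$. Two families of queries receive positive confidence.

- *Linearity.* For each $i,a,a'$, forbid the four odd-parity patterns on $(X_{i,a},X_{i,a'},X_{i,a+a'})$, each with confidence $K/4^g$.
- *Fairness.* For each nonzero $\mathbf a=(a_1,\dots,a_{\ell+1})$, take as target $X_{i,a_i}$ for the last $i$ with $a_i\ne0$. Each of the $2^\ell$ assignments to the other variables $X_{j,a_j}$ is a context of confidence $1$.

Then $W\le(4(\ell+1)+2^\ell)K\le3\cdot2^\ell K$. All residuals vanish if $X_{i,a}=\langle a,x_i\rangle$ for a uniform $x=(x_1,\dots,x_{\ell+1})$.

Now suppose $\mathrm{Inc}(\mu)\le\varepsilon$. Define
$$f_i(a,a')=\Pr_\mu[X_{i,a}+X_{i,a'}\ne X_{i,a+a'}],\qquad \beta(\mathbf a)=\mathbb E_\mu(-1)^{\sum_iX_{i,a_i}}\quad(\mathbf a\ne0),$$
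where the addition in $f_i$ is modulo two, and set $\beta(0)=0$. Norms below are $L^2$ norms under the uniform measure.

The quantity $f_i(a,a')$ is twice a signed sum of four residuals, and $\beta(\mathbf a)$ is twice a signed sum of $2^\ell$ residuals. Cauchy–Schwarz gives
$$\sum_i\|f_i\|^2\le48\cdot2^\ell\varepsilon^2,\qquad\|\beta\|^2\le12\cdot4^\ell\varepsilon^2. \tag{2}$$

For each support point, let $x_i$ specify a linear function nearest to $a\mapsto X_{i,a}$. Put $\eta_i(a)=\Pr_\mu[X_{i,a}\ne\langle a,x_i\rangle]$. The distance of a Boolean function from linearity is at most the probability that it fails the linearity test [BLR93, BCHKS96]. Hence $\mathbb E\eta_i\le\mathbb Ef_i$. Also
$$\eta_i(a)\le f_i(a,a')+\eta_i(a')+\eta_i(a+a').$$
Averaging over $a'$ and taking norms gives $\|\eta_i\|\le3\|f_i\|$.

Let $\pi$ be the law of the decoded string $x$, and let $\hat\pi(\mathbf a)=\mathbb E_\pi(-1)^{\langle\mathbf a,x\rangle}$. For $\mathbf a\ne0$ we have $|\hat\pi(\mathbf a)-\beta(\mathbf a)|\le2\sum_i\eta_i(a_i)$. By Parseval's identity and (2),
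$$\Big(\sum_x\pi(x)^2-\frac1K\Big)^{1/2}\le\|\beta\|+6\sum_i\|f_i\|\le2^{\ell+6}\varepsilon .$$
Since $\pi$ has at most $k$ support points, $\sum_x\pi(x)^2\ge1/k$. $\square$

The same model shows why the points are hard to leave out of a proof.

**Corollary 4.** Let $\Psi(x,w)$ be a 3CNF with $|x|=\log K$ and $|w|=n/2$, given by a circuit that recognizes its clauses. The statement $\forall x\,\exists w\,\Psi(x,w)$ reduces in polynomial time to Model-Consistency with parameters $n,\ell$ and $\tau=0$.

*Proof.* Identify the bits of $x$ with the variables $X_{i,a}$ for standard basis vectors $a$. Use the remaining variables for $w$, and forbid every pattern that violates a clause.

If the statement holds, choose $x$ uniformly and attach a satisfying $w$. Conversely, at $\varepsilon=0$ the proof above shows that every support point is linear and that $\pi$ is uniform. Every $x$ therefore occurs together with a satisfying $w$. $\square$

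Listing these $K$ witnesses takes $Kn/2\ge2^{-O(\ell)}nM$ bits. Improving the exponent in our gap-free length bound would thus compress batches of satisfiability witnesses. This is evidence of optimality and not a lower bound. An unconditional superpolynomial lower bound would separate $\mathsf{NEXP}$ from $\mathsf{PSPACE}$.

**Claim 5.** Unless $\mathsf{NEXP}=\mathsf{PSPACE}$, a polynomial-time IPCP for Model-Consistency with perfect completeness and soundness error $2^{-\lambda}$ must read at least $\lambda$ bits.

*Proof.* The argument is standard. Suppose the Verifier reads $r<\lambda$ bits, and let it simulate a uniformly random oracle. True statements are then accepted with probability at least $2^{-r}$, and false ones with probability at most $2^{-\lambda}$. The optimal acceptance probability of an interactive proof is computable in polynomial space. Finally, Model-Consistency is $\mathsf{NEXP}$-complete [PRBG26]. $\square$

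## 7 The jet encoding: an almost-linear proof oracle

This section is independent of predictive models. Let $H\subset\mathbb F$ be fields of characteristic two with
$$|H|=h\ge256,\qquad|\mathbb F|=h^c,$$
for a constant $c\ge3$.

A table on $H^m$ has a unique *low-degree extension* of individual degree less than $h$, which we mark with a hat. To extend a string, pad it with zeros and write its indices in base $h$, least significant digit first.

### 7.1 Prerequisites

**Fact 6 [LFKN92].** Let $f$ be an $m$-variate polynomial over $\mathbb F$ of individual degree at most $\Delta$. The sum-check protocol reduces a claim about $\sum_{H^m}f$ to a claim about $f$ at a uniformly random point. True claims stay true. A false claim yields a true one with probability at most $m\Delta/|\mathbb F|$. The same holds over any finite field, with any subset in place of $H$. Moreover, the sum of a circuit's integer outputs over all inputs has a polynomial-time interactive proof with perfect completeness and exponentially small error.

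**Fact 7 ([GKR15]; see [RVW13] for this form).** Fix a family of circuits $C$ of size at most $S^*$ and depth at most $D^*$, uniform in space $O(\log S^*)$. For a sufficiently large constant $c$ and $h=\Theta(D^*+\log S^*)$ with $h\ge\max\{D^*,\log S^*\}$, there is a protocol whose Verifier runs in time $\mathrm{poly}(h)$ and never reads the input $w$. It rejects or outputs a pair $(r,v)$.

- If $C(w)=1$, a Prover running in time $\mathrm{poly}(S^*)$ always makes it output a pair with $\hat w(r)=v$.
- If $C(w)=0$, every Prover makes it output such a pair with probability at most $1/2$.

**Fact 8 [Mie09].** Fix $\delta>0$ and a language of pairs $(x,y)$ in nondeterministic time $t$. It has a PCP of proximity of length $t\,\mathrm{polylog}\,t$. The Verifier reads $x$, queries $O(1)$ bits of $y$ and the proof, and runs in time $\mathrm{poly}(|x|,\log|y|,\log t)$.

- Members are always accepted, with a proof computable in polynomial time from a witness.
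- If $y$ is $\delta$-far from every $y'$ with $(x,y')$ in the language, it is rejected with probability at least $1/2$.

### 7.2 The encoding

Let $Z\in\{0,1\}^L$, put $m=\max\{1,\lceil\log_hL\rceil\}$, and assume $m\le h$. Put $m'=\lceil5m/\log h\rceil$.

For $e\in\mathbb N^m$ with $|e|=\sum_ie_i<4m$, let $\sigma(e)$ be the string $1^{e_1}0\cdots1^{e_m}0$, padded with zeros to $m'\log h$ bits. The map $\sigma$ is injective. We identify $H$ with $\{0,1\}^{\log h}$, so that $\sigma(e)\in H^{m'}$.

**Definition 9.** For $a\in H^m$, the *jet* of $Z$ at $a$ is the table $J_a:H^{m'}\to\mathbb F$ given by
$$J_a(\sigma(e))=\text{the coefficient of }Y^e\text{ in }\hat Z(a+Y),$$
and by zero elsewhere. With $\mathrm{Tr}:\mathbb F\to\mathbb F_2$ the trace, the *jet encoding* is
$$E(Z)=\Big(\mathrm{Tr}\big(\xi\,\hat J_a(\rho)\big)\Big)_{a\in H^m,\ \rho\in\mathbb F^{m'},\ \xi\in\mathbb F}.$$

**Claim 10.** The encoding has length $\Lambda\le L^{1+5c/\log h}\,\mathrm{poly}(h)$. Its image is recognizable in nondeterministic time $\Lambda\,\mathrm{polylog}\,\Lambda$.

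*Proof.* We have $\Lambda=h^m|\mathbb F|^{m'+1}\le h^m2^{5cm}h^{2c}$ and $m\le1+\log_hL$, which gives the length.

To recognize a codeword, guess $Z$ and encode it. For each of the at most $2^{5m}\le|\mathbb F|^{m'}$ values of $e$, the table $a\mapsto J_a(\sigma(e))$ is obtained by applying an $h\times h$ matrix along each axis of $Z$. This costs $O(m\Lambda)$ field operations in total. Preparing the matrices costs $O(h^4)\le O(\Lambda)$. Extending all the jets, one axis at a time, costs $O(m'\Lambda)$. Nondeterministic Turing machines simulate this random-access computation with polylogarithmic overhead [GS89]. $\square$

### 7.3 Verifying an evaluation

Let $R=\mathbb F[T]/(T^{4m})$. For $a\in H^m$ and $u\in\mathbb F^m$, Taylor expansion gives
$$\hat Z(a+Tu)=\sum_{|e|<4m}J_a(\sigma(e))\prod_i(Tu_i)^{e_i}\qquad\text{in }R.$$

We need a low-degree polynomial for the coefficients in this sum. Let $N_1=\mathrm{diag}(Tu_1,\dots,Tu_m,0)$. Let $N_0$ be the $(m+1)\times(m+1)$ zero-one matrix whose $i$th row has its only one in column $\min\{i+1,m+1\}$. For a block $b\in H$, let $N(b)$ be the product of these matrices along the bits of $b$. Extend $N$ entrywise to a polynomial $\hat N$ of degree less than $h$, and put
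$$C_u(\rho)=(1,0,\dots,0)\,\hat N(\rho_1)\cdots\hat N(\rho_{m'})\,\mathbf 1 .$$

Each zero in $\sigma(e)$ advances the state, and each one read in state $i$ contributes $Tu_i$. Hence $C_u(\sigma(e))=\prod_i(Tu_i)^{e_i}$, and
$$\hat Z(a+Tu)=\sum_{\rho\in H^{m'}}\hat J_a(\rho)\,C_u(\rho). \tag{3}$$
The polynomial $C_u$ has individual degree less than $h$ and can be evaluated in time $\mathrm{poly}(h)$.

> **Algorithm 1: $\mathsf{VerEval}^{\,y}(r,v)$.** The input is a claim $\hat Z(r)=v$ with $r\in\mathbb F^m$. The oracle $y$ is alleged to be $E(Z)$.
>
> 1. Set $v_0=v$. For $i=1,\dots,m$:
>    - Receive $g_i\in R[X]$ of degree less than $h$, and check that $g_i(r_i)=v_{i-1}$.
>    - Send uniform $a_i\in H$ and $u_i\in\mathbb F$. Set $v_i=g_i(a_i+Tu_i)$.
> 2. Run sum-check on the claim that the right side of (3) equals $v_m$, using the same challenges for every coefficient of $T$. Obtain a point $\rho\in\mathbb F^{m'}$ and a claimed value $v'\in R$.
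> 3. Receive $j\in\mathbb F$, and check that $j\,C_u(\rho)=v'$.
> 4. Choose a uniform $\xi\in\mathbb F$. Accept if $y(a,\rho,\xi)=\mathrm{Tr}(\xi j)$.

**Lemma 11.** Algorithm 1 runs in time $\mathrm{poly}(h)$ and reads one bit.

- *Completeness.* If $y=E(Z)$ and $\hat Z(r)=v$, the honest Prover is always accepted.
- *Soundness.* If $y$ is $\frac1{12}$-close to $E(Z)$ and $\hat Z(r)\ne v$, every Prover is rejected with probability at least $1/4$.

*Proof.* The honest Prover sends
$$g_i^*(X)=\hat Z(a_1+Tu_1,\dots,a_{i-1}+Tu_{i-1},X,r_{i+1},\dots,r_m),$$
runs the sum-check honestly, and sends $j=\hat J_a(\rho)$. Completeness follows from (3).

For soundness, we track the power of $T$ that divides the error. We may assume that the Prover always satisfies the checks in Steps 1 and 3. It can do so, and failing one causes rejection.

*The order of the error.* Let $w_i$ be the $T$-adic order of $v_i-g_i^*(a_i+Tu_i)$, taken to be $4m$ if this difference is zero. Set $w_0=0$, which is the order of $v-\hat Z(r)$.

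Condition on the transcript through the message $g_i$. If $w_{i-1}=4m$, put $\theta_i=0$. Otherwise write
$$g_i-g_i^*=\sum_{s<4m}T^s\Delta_s(X),\qquad\Delta_s\in\mathbb F[X],$$
and let $s_0$ be the least index with $\Delta_{s_0}\ne0$. The value of this polynomial at $r_i$ is the previous error, so $s_0\le w_{i-1}$. Let $\theta_i$ be the multiplicity of $a_i$ as a root of $\Delta_{s_0}$. Since $\deg\Delta_{s_0}<h$ and $a_i$ is uniform in $H$, the conditional expectation of $\theta_i$ is less than one.

We claim that, except with probability $h/|\mathbb F|$ over $u_i$,
$$w_i\le w_{i-1}+\theta_i. \tag{4}$$
This is automatic if $w_{i-1}=4m$ or $s_0+\theta_i\ge4m$. Otherwise, the coefficient of $T^{s_0+\theta_i}$ in $(g_i-g_i^*)(a_i+Tu_i)$ is
$$\sum_{p=0}^{\theta_i}\Delta^{(p)}_{s_0+\theta_i-p}(a_i)\,u_i^{\,p},$$
where $\Delta^{(p)}(a)$ is the coefficient of $Y^p$ in $\Delta(a+Y)$. Its leading coefficient as a polynomial in $u_i$ is $\Delta_{s_0}^{(\theta_i)}(a_i)\ne0$. It therefore has fewer than $h$ roots, which proves (4).

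Markov's inequality gives $\Pr[\sum_i\theta_i\ge4m]\le1/4$. Hence $v_m\ne\hat Z(a+Tu)$, except with probability $1/4+mh/|\mathbb F|$.

*The last three steps.* Apply Fact 6 to a coefficient of $T$ in which this claim is false. Except with further probability $2hm'/|\mathbb F|$, we get $v'\ne\hat J_a(\rho)C_u(\rho)$, and so $j\ne\hat J_a(\rho)$. Since $m\le h$ and $m'\le5h$, this happens with probability at least
$$\frac34-\frac{11h^2}{|\mathbb F|}\ge\frac23 .$$
In that event the two traces differ for half of all $\xi$. The queried position is uniform, so it is corrupted with probability at most $1/12$. The Verifier thus rejects with probability at least $\frac13-\frac1{12}=\frac14$. $\square$

### 7.4 From shallow circuits to short IPCPs

**Proposition 12.** Let $C$ and $h$ be as in Fact 7. Given an explicit string $x$, the statement
$$\exists Z\in\{0,1\}^L:\quad C(Z,x,0,\dots,0)=1$$
has an IPCP with perfect completeness and soundness error $7/8$. Its oracle has $L^{1+O(1/\log h)}\mathrm{poly}(h)$ bits, of which $O(1)$ are read. The communication is $\mathrm{poly}(h)$, and the Verifier's time is $(|x|+1)\,\mathrm{poly}(h)$. Given $Z$, the oracle and the Prover's messages are computable in time $\mathrm{poly}(S^*)$.

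*Proof.* Note that $m\le\log S^*\le h$. The oracle consists of $y=E(Z)$ and a PCP of proximity for the claim that $y$ is a codeword, with $\delta=1/12$. Claim 10 and Fact 8 bound its length. The Verifier proceeds as follows.

1. Run the proximity test.
2. Run Fact 7 on $w=(Z,x,0,\dots,0)$, obtaining a claim $\hat w(r)=v$.
3. By linearity, $\hat w(r)=\kappa\,\hat Z(r_1,\dots,r_m)+\kappa'$. Here $\kappa$ is the product of the Lagrange polynomials of the digit $0$ in the remaining coordinates, and $\kappa'$ is the contribution of $x$. Compute both. Receive $v''$ and check that $v=\kappa v''+\kappa'$.
4. Run $\mathsf{VerEval}^{\,y}((r_1,\dots,r_m),v'')$.

Completeness and efficiency follow from those of the components.

Suppose the statement is false. If $y$ is $\frac1{12}$-far from the code, Step 1 rejects with probability at least $1/2$. Otherwise fix $Z$ with $E(Z)$ close to $y$, so that $C(w)=0$. With probability at least $1/2$, Step 2 rejects or produces a false claim. Given a false claim, either Step 3 rejects or $v''$ is false. In the latter case Step 4 rejects with probability at least $1/4$. $\square$

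## 8 Verifying consistency of predictive models

### 8.1 The full protocol

**Theorem 13 (Exact IPCP for Model-Consistency).** There is an IPCP Verifier that, given $(P,Q,\tau)$ and an integer $\lambda\ge1$, has the following properties.

- *Completeness.* If a distribution on at most $k$ points has inconsistency at most $\tau$, then some oracle and Prover are accepted with probability one.
- *Soundness.* If the model is not $\tau$-consistent, every oracle and Prover are accepted with probability at most $2^{-\lambda}$.
- *PCP length.* The honest oracle has $(nk)^{1+O(1/\log\nu)}\,\mathrm{poly}(\nu)$ bits.
- *Queries and communication.* The Verifier reads $O(\lambda)$ bits and exchanges $\lambda\,\mathrm{poly}(\nu)$ bits.
- *Runtime.* The Verifier takes time $\lambda S\,\mathrm{poly}(\nu)$. Given a passing list, the Prover takes time $\lambda\,\mathrm{poly}(S,|\mathcal Q|)$.

One may take $k\le M$ for every $\tau$-consistent model, and $k\le\min\{M,\lceil1/(\tau\varepsilon)\rceil\}$ for every $(\tau-\varepsilon)$-consistent model with $0<\varepsilon\le\tau$.

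*Proof.* Before any coins are tossed, the Prover announces a list size $k'\le|\mathcal Q|+1$. Apply Proposition 12 to the circuit of Proposition 2. Here $L=nk'$, the string $x$ is an $O(S\log S)$-bit description of the instance, and $\nu\le h\le\mathrm{poly}(\nu)$. Repeat the protocol $O(\lambda)$ times sequentially.

Under the completeness hypothesis, Proposition 2 gives a passing list with $k'\le k$. If the model is not $\tau$-consistent, no list of any size passes. The bounds on $k$ are Lemma 1. $\square$

Since $\log(nM)=O(\nu)$, the exponent is $1+O(1/\log\log(nk))$ for $k\le M$. The Verifier does not take a gap as input. A Prover with slack can simply use a shorter list.

### 8.2 An elementary protocol with no gap

One aim of [PRBG26] is a protocol that can be written out directly. The gap can be removed in that style too. They consider fingerprinting modulo a random prime but set it aside, because the field would be chosen after the oracle. We let one fixed field serve all the primes.

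**Proposition 14.** Model-Consistency has a polynomial-time IPCP with no gap, perfect completeness and soundness error $1/2$ that uses only multilinearity testing, self-correction and sum-checks. Its oracle is the multilinear extension of a witness's support, its integer weights and one further integer, all written in binary.

*Proof.* By Proposition 2, the model is $\tau$-consistent exactly when there are points $z_j$ and nonnegative integers $a_j,\sigma$, with $a\ne0$, such that
$$\sum_qQ(q)\Big(\sum_ja_j\phi_q(z_j)\Big)^2+\sigma=(\tau^\dagger)^2\,W\Big(\sum_ja_j\Big)^2. \tag{5}$$
We may take $a$ to be the vector $x$ in (1), padded with zeros. By Hadamard's inequality, everything fits in fixed subcubes of one table $Y:\{0,1\}^N\to\{0,1\}$ with $N=\mathrm{poly}(S)$. Let $\tilde Y$ be its multilinear extension over the integers.

Choose a sufficiently large $\kappa=\mathrm{poly}(S)$. The Prover first names a prime $p_0>2^{(\kappa+1)N+1}$ of polynomial bit-length, whose primality is checked. The oracle is $\tilde Y\bmod p_0$.

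For $p<2^\kappa$ and $r\in\{0,\dots,p-1\}^N$, we have
$$|\tilde Y(r)|\le(2p)^N<p_0/2 .$$
The oracle therefore determines $\tilde Y(r)$ as an integer, and hence modulo $p$.

The Verifier runs the multilinearity test and Booleanity sum-check of [BFL91], as in the encoding test of [PRBG26]. In time $\mathrm{poly}(S,1/\delta)$, these reject with probability at least $9/10$ any oracle that is $\delta$-far from all extensions of Boolean tables. Later reads use self-correction along a random line, which errs with probability at most $(N+1)\delta$. Take $\delta$ to be a sufficiently small constant multiple of $1/(\ell N)$. The Prover points to a nonzero bit of $a$, which the Verifier reads.

The Verifier next chooses a random $\kappa$-bit prime $p$. If sampling fails, which has negligible probability, it accepts. The Prover sends the residues of $W$, $\sigma$, $\sum_ja_j$ and the first term of (5). The Verifier checks (5) modulo $p$.

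Expand the square and write each integer as a sum over its bits. Each of the four quantities becomes a sum, over a Boolean cube, of a polynomial of individual degree $O(\ell)$. These polynomials are built from $\tilde Y$, the multilinear extensions of $P$ and $Q$, and
$$\prod_i\big(1+\beta_i(2^{2^{i-1}}-1)\big),$$
which extends $\beta\mapsto2^\beta$ and is evaluated by repeated squaring. Sum-checks over $\mathbb F_p$ reduce the four claims to $O(\ell)$ values of $\tilde Y$, which are read as above, and to values of the extensions of $P$ and $Q$, which are certified by Fact 6.

Completeness is immediate. For soundness, suppose the oracle is close to the extension of a table $Y$. If $a=0$, the read of the named bit detects this. Otherwise the two sides of (5) differ by a nonzero integer of $2^{\mathrm{poly}(S)}$ bits. For large enough $\kappa$, the prime $p$ divides this integer with probability at most $1/10$. The sum-checks and the reads each contribute error at most $1/10$. $\square$

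### 8.3 A Prover that only samples

**Theorem 15.** Let $0<\varepsilon\le\tau$ and $k=\lceil32(\lambda+2)/\varepsilon^2\rceil$. There is an IPCP Verifier that runs in time $\mathrm{poly}(S,k)$, reads at most $(\ell+1)k^2$ bits, and satisfies the following.

- *Completeness.* Let $\mu$ be any distribution with $\mathrm{Inc}(\mu)\le\tau-\varepsilon$. An oracle listing $k$ independent, unencoded samples from $\mu$ is accepted with probability at least $1-2^{-\lambda}$. The honest messages depend only on $Q$ and the Verifier's coins.
- *Soundness.* If the model is not $\tau$-consistent, acceptance has probability at most $2^{-\lambda}$.

If the Verifier can sample queries with probabilities $Q(q)/W$, no interaction is needed.

*Proof.* Every $nk$-bit oracle specifies an empirical distribution $\hat\mu$. The Verifier draws $k$ independent queries with probabilities $Q(q)/W$. It computes the squared residual of each under $\hat\mu$, reading $(\ell+1)k$ bits per query. It accepts if the average is at most $\tau^2-\tau\varepsilon/4$. The squared residuals lie in $[0,1]$ and have mean $\mathrm{Inc}(\hat\mu)^2$.

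*Soundness.* This mean exceeds $\tau^2$. The Chernoff bound, with relative deviation $\varepsilon/(4\tau)$, bounds acceptance by $e^{-k\varepsilon^2/32}\le2^{-\lambda-2}$.

*Completeness.* The distance $\|\mathbb E_{\hat\mu}\Phi-\mathbb E_\mu\Phi\|_2$ has expectation at most $k^{-1/2}\le\varepsilon/4$. Changing one sample changes it by at most $2/k$. By McDiarmid's inequality, it exceeds $\varepsilon/2$ with probability at most $e^{-k\varepsilon^2/32}$.

Otherwise $\mathrm{Inc}(\hat\mu)^2\le\tau^2-3\tau\varepsilon/4$. Bernstein's inequality, with variance at most $\tau^2$ and deviation $\tau\varepsilon/2$, then bounds rejection by $e^{-3k\varepsilon^2/28}\le2^{-\lambda-2}$.

*Drawing the queries.* The Prover states $W$. For each draw, the Verifier chooses a uniform $j\in[W]$, and the Prover returns the unique $q$ with
$$\sum_{q'<q}Q(q')<j\le\sum_{q'\le q}Q(q').$$
The value $W$ and all these sums are certified by Fact 6. The total error, including that of sampling from $[W]$ with fair coins, can be made at most $2^{-\lambda-2}$. A union bound finishes the proof. $\square$

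**Remark 16.** The Prover still counts exactly with $Q$, and removing this in general meets a known obstacle. Given a CNF, introduce a variable $\omega_u$ for each assignment $u$. Give confidence one to a single query with a contradictory context. For each satisfying $u$, also forbid both $\omega_u=0$ and $\omega_u=1$, with confidence one each.

If the CNF is unsatisfiable, every distribution has inconsistency zero. Otherwise every distribution has squared inconsistency at least $1/24$. A Prover needing only approximate counting, which an $\mathsf{NP}$ oracle provides [Sto83], could therefore prove unsatisfiability. This would give SAT an instance checker [BK95], whose existence is, to our knowledge, open.

## 9 Conclusions and open problems

Exact consistency can be verified with constantly many queries to a proof almost as short as a witness's support. Three questions remain.

**A quasilinear oracle.** Our overhead is $(nk)^{O(1/\log\nu)}\mathrm{poly}(\nu)$. We have not reduced it to $\mathrm{poly}(\nu)$. A quasilinear encoding with the properties in Claim 10 and Lemma 11 would suffice.

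**Proofs that list no support.** Proposition 3 constrains distributions, and Corollary 4 gives evidence against shorter proofs only at gap zero. Other kinds of oracle might improve the factor $\varepsilon^{-2}$ when $1/\varepsilon$ is much larger than $n$.

**Sampling with constantly many queries.** Theorem 15 has a simple oracle but reads polynomially many bits. Can a constant-query oracle have each of its bits computable in polynomial time from samples of the witness?

## References

- [Bar15] S. Barman. Approximating Nash equilibria and dense bipartite subgraphs via an approximate version of Carathéodory's theorem. STOC 2015.
- [BCHKS96] M. Bellare, D. Coppersmith, J. Håstad, M. Kiwi, M. Sudan. Linearity testing in characteristic two. IEEE Trans. Inf. Theory, 1996.
- [BDG+26] Bitan et al. Sum-check protocol for approximate computations. EUROCRYPT 2026.
- [Ber84] S. Berkowitz. On computing the determinant in small parallel time using a small number of processors. Inf. Process. Lett., 1984.
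- [BFL91] L. Babai, L. Fortnow, C. Lund. Non-deterministic exponential time has two-prover interactive protocols. Comput. Complexity, 1991.
- [BGKM22] V. Bhargava, S. Ghosh, M. Kumar, C. K. Mohapatra. Fast, algebraic multivariate multipoint evaluation in small characteristic and applications. STOC 2022.
- [BK95] M. Blum, S. Kannan. Designing programs that check their work. JACM, 1995.
- [BLR93] M. Blum, M. Luby, R. Rubinfeld. Self-testing/correcting with applications to numerical problems. JCSS, 1993.
- [CMP26] G. Couteau, N. Melissaris, T. Paris. Interactive proofs of proximity for model evaluation. arXiv:2609.32007.
- [DGMM26] A. Das, D. Gupta, A. Mondal, M. More. Delegating computation with approximate arithmetic: interactive proofs for wizards. arXiv:2611.11618.
- [DKSS13] Z. Dvir, S. Kopparty, S. Saraf, M. Sudan. Extensions to the method of multiplicities, with applications to Kakeya sets and mergers. SICOMP, 2013.
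- [FHM90] R. Fagin, J. Halpern, N. Megiddo. A logic for reasoning about probabilities. Inf. Comput., 1990.
- [GJ26] W. Gay, F. G. Jeronimo. Constant-query PCPs of length $O(n\log n)$ for Circuit-SAT via code-to-PCP holography. arXiv:2611.37771.
- [GKP88] G. Georgakopoulos, D. Kavvadias, C. Papadimitriou. Probabilistic satisfiability. J. Complexity, 1988.
- [GKR15] S. Goldwasser, Y. T. Kalai, G. Rothblum. Delegating computation: interactive proofs for muggles. JACM, 2015.
- [GS89] Y. Gurevich, S. Shelah. Nearly linear time. Logic at Botik, 1989.
- [KR08] Y. T. Kalai, R. Raz. Interactive PCP. ICALP 2008.
- [KSY14] S. Kopparty, S. Saraf, S. Yekhanin. High-rate codes with sublinear-time decoding. JACM, 2014.
- [LFKN92] C. Lund, L. Fortnow, H. Karloff, N. Nisan. Algebraic methods for interactive proof systems. JACM, 1992.
- [Mie09] T. Mie. Short PCPPs verifiable in polylogarithmic time with $O(1)$ queries. Ann. Math. Artif. Intell., 2009.
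- [MLVW17] V. Mirrokni, R. Paes Leme, A. Vladu, S. C. Wong. Tight bounds for approximate Carathéodory and beyond. ICML 2017.
- [Pis81] G. Pisier. Remarques sur un résultat non publié de B. Maurey. Séminaire d'Analyse Fonctionnelle, 1980–81.
- [PRBG26] O. Paradise, O. Richardson, Y. Bengio, S. Goldwasser. How to verify probabilistic consistency of predictive models. arXiv, August 2026.
- [RR24] N. Ron-Zewi, R. Rothblum. Local proofs approaching the witness length. JACM, 2024.
- [RVW13] G. Rothblum, S. Vadhan, A. Wigderson. Interactive proofs of proximity: delegating computation in sublinear time. STOC 2013.
- [Sto83] L. Stockmeyer. The complexity of approximate counting. STOC 1983.
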